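\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}

\begin{document}

\title[From Vlasov--Boltzmann to Cahn--Hilliard--Stokes]{Derivation of the Cahn--Hilliard--Stokes system from the Vlasov--Boltzmann equations near the critical point}
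\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Vlasov--Boltzmann system for a mixture of two hard sphere gases that repel each other, in a large three-dimensional periodic box and near the critical temperature of segregation. We prove that its dynamics is governed by the Cahn--Hilliard--Stokes system, the creeping flow form of model H of Hohenberg and Halperin. More precisely, if the box has side $2\pi/\e$ and the temperature is within $O(\e^2)$ of the critical value, then the kinetic solution exists for all time with bounds uniform in $\e$, and on the time scale $\e^{-4}$ the rescaled concentration converges at the rate $\e$. The data of the limit system may be arbitrarily large, and the kinetic data need not be well prepared. The proof adapts a micro-macro decomposition introduced by Li, Wang, Yang and Zhong for the bipolar Vlasov--Poisson--Boltzmann system.
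\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A binary fluid cooled below its critical temperature separates into two phases, and the interfaces between them set the fluid in motion. The standard macroscopic description of this process is model H of Hohenberg and Halperin \cite{HH}, in which the Cahn--Hilliard equation \cite{CH} is coupled to a viscous incompressible flow by a capillary force. At the kinetic level, the same process is described by the Vlasov--Boltzmann system of Bastea and Lebowitz \cite{BL},
\begin{equation}\label{VB}
\left\{\begin{aligned}
&\p_\tau F_A+v\cdot\n_yF_A-\n_y(U*\rho_B)\cdot\n_vF_A=Q(F_A,F_A+F_B),\\
&\p_\tau F_B+v\cdot\n_yF_B-\n_y(U*\rho_A)\cdot\n_vF_B=Q(F_B,F_A+F_B).
\end{aligned}\right.
\end{equation}
Here $F_i(\tau,y,v)\ge0$, $v\in\mathbb R^3$, is the distribution function of the species $i=A,B$, and $\rho_i=\int F_i\,dv$. The potential $U\in C_c^\infty(\mathbb R^3)$ is radial and nonnegative, and is normalized by $\int U=2$. The hard sphere collision operator is
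\[
Q(F,G)(v)=\int_{\mathbb R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\Omega|\big(F(v')G(v_*')-F(v)G(v_*)\big)\,d\Omega\,dv_*,
\]
with $v'=v-[(v-v_*)\cdot\Omega]\Omega$ and $v_*'=v_*+[(v-v_*)\cdot\Omega]\Omega$. With this normalization, the mixed phase of total density one has critical temperature one.

It is natural to ask whether the macroscopic description follows from the kinetic one. Model H was obtained from phenomenological and thermodynamic arguments \cite{HH,GPV}, and the existing kinetic derivations of fluid models of this type are formal. Giovangigli \cite{Gi} obtained a compressible Cahn--Hilliard fluid by a Chapman--Enskog expansion for dense gases, and Bastea, Esposito, Lebowitz and Marra \cite{BELM2} derived the sharp interface motion formally from \eqref{VB}. Hydrodynamic limits of \eqref{VB} were studied in \cite{BELM1} and by Y.~Wang \cite{Wa}. They lead to Vlasov--Euler and Vlasov--Navier--Stokes equations, which keep the nonlocal force and are not of Cahn--Hilliard type. Esposito, Guo and Marra \cite{EGM} proved, in one space dimension, that the mixed phase of \eqref{VB} is stable above and unstable below the critical temperature, and that fronts are stable under symmetric perturbations. Their analysis leaves out the critical temperature.

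The closest rigorous result is due to Elbar, Mason, Perthame and Skrzeczkowski \cite{EMPS}. They started from a regularization of the model of Takata and Noguchi \cite{TN}, in which collisions are replaced by relaxation to a heat bath, and proved convergence along subsequences to a nonlocal Cahn--Hilliard equation. Since the bath conserves neither momentum nor energy, the limit contains no flow. To our knowledge, no Cahn--Hilliard fluid model has been derived rigorously from a kinetic equation with Boltzmann collisions.

\medskip
In this paper we give such a derivation. We pose \eqref{VB} in a periodic box of side $2\pi/\e$, take the temperature within $O(\e^2)$ of the critical one, and use the variables
\[
x=\e y\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3,\qquad t=\e^4\tau .
\]
No small parameter is put into the equations. We prove that $\rho_A-\rho_B\approx\e\Phi$ and that the bulk velocity is approximately $\e^3u$, where
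\begin{equation}\label{H}
\left\{\begin{aligned}
&\p_t\Phi+u\cdot\n\Phi=D\Delta\mu,\\
&-\eta\Delta u+\n p=\mu\n\Phi,\qquad \dv u=0,\qquad\av u=0,\\
&\mu=-\kappa\Delta\Phi+\tfrac1{12}\Phi^3+\big(\lambda+\tfrac7{12}\av{\Phi^2}\big)\Phi .
\end{aligned}\right.
\end{equation}
Here $\av\cdot$ is the mean over $\mathbb T^3$, $\kappa=\frac1{12}\int|y|^2U\,dy$, and $D,\eta>0$ are the self-diffusion and viscosity coefficients of the hard sphere gas. The number $\lambda$ measures the distance of the total energy from its critical value. The result holds for data of any size for \eqref{H}, and it includes the global existence of the kinetic solution. The precise statement is Theorem \ref{main}.

\medskip
The main difficulty is the length of the time interval. In the time $\tau$, the concentration evolves at the rate $\e^4$, and viscosity and heat conduction act at the rate $\e^2$. The collision term couples the sum $F_A+F_B$ to the difference $F_A-F_B$ with a coefficient of size $\e\Phi$. In an energy estimate around the global Maxwellian, the square of this coefficient competes with the viscous damping, and it is not small when $\Phi$ is large.

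We remove this coupling by an idea of Li, Wang, Yang and Zhong \cite{LWYZ}, which builds on the micro-macro decomposition of \cite{LY,LYY}. For the bipolar Vlasov--Poisson--Boltzmann system, they split the difference of the two distributions into a multiple of the local Maxwellian of the sum and a microscopic remainder. The collision operator for the remainder has only one invariant, and inverting it gives a drift-diffusion equation for the charge. The Coulomb drift acts in that equation as a damping. For \eqref{VB} the drift has the opposite sign, and at the critical point it cancels the diffusion to leading order. The Cahn--Hilliard operator is what remains.

To reach this order we change the decomposition in two ways. We subtract from the difference a multiple of the whole sum, with a smoothed coefficient, so that the coupling cancels exactly and no derivative is lost. We also subtract from the sum the density and temperature that balance the given concentration. This leads to an energy inequality whose constants depend only on a lower norm of the concentration. That norm is then bounded for all time by comparison with \eqref{H}, which has an absorbing ball. This last device comes from the work of Schneider and Mielke on amplitude equations \cite{Sc,MS}. We also use Guo's energy method \cite{Guo1,Guo2} and interaction functionals of the type found in \cite{Ka,DS}.

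\medskip
Section 2 contains the decompositions. In Section 3 we state the main result and deduce it from two propositions. These are proved in Appendices A and B.

\section{Micro-Macro Decompositions}

We give $\mathbb T^3$ measure one and write $\n=\n_x$. The inner product of $L^2_v$ is $(f|g)$, its norm is $|f|$, and $|f|_w=|w^{1/2}f|$ for a weight $w$. We put $\nu=1+|v|$. The norm of $H^\sigma_x$ or $H^\sigma_xL^2_v$ is $\|\cdot\|_\sigma$, and $\|\cdot\|=\|\cdot\|_0$. An integer $s\ge4$ is fixed throughout. With $\p^\alpha_\beta=\p_x^\alpha\p_v^\beta$, set
\[
(f,g)_s=\sum_{|\alpha|\le s}(\p^\alpha f,\p^\alpha g),\qquad
\tn f_w^2=\sum_{|\alpha|+|\beta|\le s}\|w^{1/2}\p^\alpha_\beta f\|^2,\qquad \tn f=\tn f_1 .
\]
We write $\mathcal X$ and $\mathcal X_\nu$ for the spaces with norms $\tn\cdot$ and $\tn\cdot_\nu$. By Sobolev's inequality, $\tn{\varphi f}_w\le C\|\varphi\|_s\tn f_w$ for $\varphi=\varphi(x)$.

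Let $\hat w=\frac12\hat U$, and let $W$ be the Fourier multiplier on $\mathbb T^3$ with symbol $\hat w(\e k)$. Set
\[
\Lambda=\e^{-1}(1-W)^{1/2},\qquad \T=\e^4\p_t+\e v\cdot\n .
\]
For $F_1=F_A+F_B$, $F_2=F_A-F_B$, $\rho=\int F_1dv$ and $\e\phi=\int F_2dv$, the system \eqref{VB} becomes
\begin{equation}\label{sum}
\left\{\begin{aligned}
&\T F_1-\e\n W\rho\cdot\n_vF_1+\e^2\n W\phi\cdot\n_vF_2=Q(F_1,F_1),\\
&\T F_2-\e\n W\rho\cdot\n_vF_2+\e^2\n W\phi\cdot\n_vF_1=Q(F_2,F_1).
\end{aligned}\right.
\end{equation}
It conserves $\av\phi$ and the total mass, momentum and energy. We consider solutions with
\begin{equation}\label{cons}
\av\rho=1,\quad \Big\langle\int vF_1dv\Big\rangle=0,\quad
\frac12\Big\langle\int|v|^2F_1dv+\rho W\rho-\e^2\phi W\phi\Big\rangle=2+\frac32\e^2\lambda .
\end{equation}
The last identity defines $\lambda$.

Let $\M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\chi=\sqrt\M$, $\chi_4=\frac12(|v|^2-3)\chi$, and
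\[
\Gamma(f,g)=\chi^{-1}Q(\chi f,\chi g),\qquad Lf=-\Gamma(f,\chi)-\Gamma(\chi,f),\qquad Ng=-\Gamma(g,\chi).
\]
The operators $L$ and $N$ are symmetric and commute with orthogonal transformations of $v$. The null space of $L$ is spanned by $\chi,v\chi,\chi_4$, and that of $N$ by $\chi$. Denote the orthogonal projections onto them by $P$ and $P_d$, and put $f^\perp=f-Pf$. We have $P\Gamma(f,f)=0$ and $P_d\Gamma(f,g)=0$. With
\[
\mathsf A=\big(v\otimes v-\tfrac13|v|^2I\big)\chi,\quad \mathsf B=\tfrac12(|v|^2-5)v\chi,\quad
\hat{\mathsf A}=L^{-1}\mathsf A,\quad \zeta=N^{-1}(v\chi),
\]
the coefficients in \eqref{H} are $D=(\zeta_1|v_1\chi)$ and $\eta=(\hat{\mathsf A}_{12}|\mathsf A_{12})$.

We first decompose the difference. Put $\psi=W\phi$ and
\begin{equation}\label{dec}
F_1=\M+\e^2\chi f,\qquad F_2=\e\psi F_1+\e^2\chi h,\qquad h=\e b\chi+g,\quad P_dg=0 .
\end{equation}
Write $r=(f|\chi)$, $m=(f|v\chi)$ and $j=(g|v\chi)$. Then $\rho=1+\e^2r$, and integration of \eqref{dec} and \eqref{sum} in $v$ gives
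\begin{gather}
b=\Lambda^2\phi-\psi r,\label{b}\\
\e^3r_t+\dv m=0,\qquad \phi_t+\dv J=0,\qquad J=\e^{-1}\psi m+\e^{-2}j.\label{mass}
\end{gather}
Set $Y=\n_v-\frac v2$, so that $\n_v(\chi f)=\chi Yf$, and
\[
K=\psi\n\psi-\n Wr,\qquad K'=\psi\n\psi+\n Wr,\qquad \omega=1-\e^2\psi^2 .
\]
Subtract $\e\psi$ times the first equation in \eqref{sum} from the second. The term $\e\psi Q(F_1,F_1)$ cancels exactly. The two largest remaining terms, $\e^2\M v\cdot\n\psi$ from the transport and $\e^2\n\psi\cdot\n_v\M$ from the force, cancel because the temperature of $\M$ is critical. After division by $\e^2\chi$ we obtain
\begin{equation}\label{heq}
\T h+Nh+\e^3\psi_t\chi=S_2,
\end{equation}
where
\[
S_2=-\e^5\psi_tf-\e^2\n\psi\cdot\big(\psi^2v\chi+vf+\omega Yf\big)+\e^3K'\cdot Yh+\e^2\Gamma(h,f).
\]

We next decompose the sum. The first equation in \eqref{sum} reads
\[
\T f+Lf-\e K\cdot v\chi=-\e^3K\cdot Yf-\e^2\n\psi\cdot Yh+\e^2\Gamma(f,f).
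\]
To balance the force $\psi\n\psi$, define
\[
r_*=\tfrac12(1+W)^{-1}\big(\psi^2-\av{\psi^2}\big),\qquad \theta_*(t)=\tfrac23\av{(f|\chi_4)},\qquad f_*=r_*\chi+\theta_*\chi_4,
\]
and write
\[
f=f_*+z,\qquad Pz=(a+m\cdot v)\chi+\vartheta\chi_4 .
\]
By \eqref{cons},
\begin{equation}\label{theta}
\av{Pz}=0,\qquad \theta_*=\lambda+\tfrac13\av{\phi\psi}-\tfrac13\e^2\av{rWr}.
\end{equation}
Since $r=r_*+a$, we have $K=\n r_*-\n Wa$. Hence
\begin{equation}\label{zeq}
\T z+\e v\chi\cdot\n Wa+Lz=S_1,
\end{equation}
where
\[
S_1=-\e^4\p_tf_*-\e^3K\cdot Yf-\e^2\n\psi\cdot Yh+\e^2\Gamma(f,f).
\]
For a polynomial $\pi(v)$ one has $(Yf|\pi\chi)=-(f|\chi\n_v\pi)$. Therefore
\begin{equation}\label{mom}
\begin{aligned}
(S_1|\chi)&=-\e^4\p_tr_*,& (S_1|v\chi)&=\e^3(rK+b\n\psi),\\
(S_1|\chi_4)&=-\tfrac32\e^4\theta_*'+\e^3K\cdot m+\e^2\n\psi\cdot j,\quad&
(S_2|\chi)&=-\e^5\psi_tr-\e^2m\cdot\n\psi .
\end{aligned}
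\end{equation}

We close this section with two lemmas. The first collects classical facts on hard sphere collisions; see \cite{Gr,Guo1,Guo2}.

\begin{lemma}\label{coll}
There is $c_0>0$ such that
\begin{equation}\label{gap}
(Lf|f)\ge c_0|f^\perp|_\nu^2,\qquad (Nf|f)\ge c_0|f-P_df|_\nu^2 .
\end{equation}
For $\mathcal L=L$ or $N$ and $\beta\ne0$,
\begin{equation}\label{gapv}
(\p_\beta\mathcal Lf|\p_\beta f)\ge c|\p_\beta f|_\nu^2-C\sum_{|\beta'|<|\beta|}|\p_{\beta'}f|_\nu^2 .
\end{equation}
Moreover,
\begin{equation}\label{bil}
\tn{\Gamma(f,g)}_{1/\nu}\le C\big(\tn f\,\tn g_\nu+\tn f_\nu\tn g\big).
\end{equation}
\end{lemma}

\begin{proof}
The inequalities \eqref{gap} are the spectral gap estimates for the linearized and the linear hard sphere operators. For the rest, write $\Gamma(f,g)=\int|(v-v_*)\cdot\Omega|\chi_*(f'g_*'-fg_*)$ and integrate in the variable $v_*-v$. A derivative in $v$ then falls on $\chi$, $f$ or $g$. By the Cauchy--Schwarz inequality and the change of variables $(v,v_*)\mapsto(v',v_*')$, each resulting term has $|\cdot|_{1/\nu}$ norm at most
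\[
C\big(|\p_{\beta_1}f|\,|\p_{\beta_2}g|_\nu+|\p_{\beta_1}f|_\nu|\p_{\beta_2}g|\big),\qquad\beta_1+\beta_2\le\beta .
\]
We obtain \eqref{bil} by placing the factor with fewer derivatives in $L^\infty_x$. The same expansion shows that $[\p_\beta,\mathcal L]f$ contains only derivatives of $f$ of order less than $|\beta|$. Since $|P\p_\beta f|_\nu+|P_d\p_\beta f|_\nu\le C|f|$, \eqref{gapv} follows from \eqref{gap}.
\end{proof}

In particular $|\hat{\mathsf A}|_\nu$ and $|\zeta|_\nu$ are finite. In the second lemma we use the norm
\[
\|\varphi\|_*=\|\varphi\|_{s-1}+\e\|\varphi\|_s,\qquad\text{for which}\quad \|\varphi_1\varphi_2\|_*\le C\|\varphi_1\|_s\|\varphi_2\|_* .
\]

\begin{lemma}\label{mult}
The following hold uniformly in $0<\e\le1$. The symbol of $\Lambda$ is comparable to $|k|/(1+\e|k|)$, and that of $1+W$ is comparable to $1$. The operators $W$, $\e\n W$ and $\e\Lambda$ are bounded on every $H^\sigma$, and
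\[
\|\n W\varphi\|_\sigma\le C\|\Lambda\varphi\|_\sigma,\qquad \|(\Lambda^2+\kappa\Delta)\varphi\|_1\le C\e\|\varphi\|_4 .
\]
If $\av\varphi=0$, then $\|\varphi\|_s\le C\|\Lambda\varphi\|_s$ and
\begin{equation}\label{prod}
|(\varphi_1,\varphi)_s|\le C\|\varphi_1\|_*\|\Lambda\varphi\|_s,\qquad
\|\Lambda(\varphi_1\varphi)\|_s\le C\|\varphi_1\|_{s+1}\|\Lambda\varphi\|_s .
\end{equation}
\end{lemma}

\begin{proof}
The function $\hat w$ is real and rapidly decreasing, and $\hat w(\xi)=1-\kappa|\xi|^2+O(|\xi|^4)$. Since $U\ge0$, we have $|\hat w(\xi)|<1$ for $\xi\ne0$. This gives all the assertions except the last. For that one, write $\varphi=W\varphi+\e^2\Lambda^2\varphi$. Then
\[
\|\Lambda(\varphi_1\varphi)\|_s\le C\|\varphi_1W\varphi\|_{s+1}+C\e\|\varphi_1\Lambda^2\varphi\|_s\le C\|\varphi_1\|_{s+1}\|\Lambda\varphi\|_s .\qedhere
\]
\end{proof}

\section{The Cahn--Hilliard--Stokes Limit of the Vlasov--Boltzmann System}

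\subsection{Global Solutions of the Limit System}
Let $\mathbb P$ be the projection onto divergence-free fields with mean zero. Since $\mu\n\Phi+\kappa\dv(\n\Phi\otimes\n\Phi)$ is a gradient, the velocity in \eqref{H} is
\[
u[\Phi]=\kappa\eta^{-1}\Delta^{-1}\mathbb P\dv(\n\Phi\otimes\n\Phi).
\]
We write $\mu[\Phi]$ for the chemical potential in \eqref{H}. The system takes the form
\[
\p_t\Phi+D\kappa\Delta^2\Phi=\mathcal N(\Phi):=D\Delta\big(\mu[\Phi]+\kappa\Delta\Phi\big)-\dv\big(\Phi u[\Phi]\big).
\]

\begin{lemma}\label{limit}
Let $\sigma\ge4$ be real, and let $\lambda$ and $\av{\Phi(0)}$ lie in a fixed bounded set. For $\Phi(0)\in H^\sigma$, the system \eqref{H} has a unique solution $\Phi\in C([0,\infty);H^\sigma)$. There is a constant $\varrho_\sigma$, and for each $\varrho$ there are constants $C_\sigma(\varrho)$ and $T_\sigma(\varrho)\ge1$, such that $\|\Phi(0)\|_\sigma\le\varrho$ implies
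\[
\|\Phi(t)\|_\sigma\le C_\sigma(\varrho)\quad(t\ge0),\qquad \|\Phi(t)\|_\sigma\le\varrho_\sigma\quad(t\ge T_\sigma(\varrho)).
\]
\end{lemma}

\begin{proof}
The map $\mathcal N:H^\sigma\to H^{\sigma-2}$ is Lipschitz on bounded sets, so Duhamel's formula gives a unique local solution. The mean of $\Phi$ is conserved, and the free energy
\[
\mathcal F=\tfrac\kappa2\|\n\Phi\|^2+\tfrac1{48}\av{\Phi^4}+\tfrac\lambda2\av{\Phi^2}+\tfrac7{48}\av{\Phi^2}^2\ge c\|\Phi\|_1^2-C
\]
satisfies $\mathcal F'=-D\|\n\mu\|^2-\eta\|\n u\|^2$. The inequalities of Young and Poincar\'e give
\[
\mathcal F+\tfrac\kappa2\|\n\Phi\|^2-C\le(\mu,\Phi-\av\Phi)\le\|\n\mu\|\,\|\n\Phi\| .
\]
Thus $\mathcal F'+c\mathcal F\le C$, and $\|\Phi(t)\|_1^2\le C(\varrho)e^{-ct}+C$.

The tame product estimate and $H^{7/4}\subset L^\infty$ give $\|u\|_{\sigma'}\le C\|\Phi\|_{11/4}\|\Phi\|_{\sigma'}$ for $\sigma'\ge1$. Hence
\[
\|\mathcal N(\Phi)\|_{\sigma-2}\le C\big(1+\|\Phi\|_{7/4}^2\big)\|\Phi\|_\sigma+C\|\Phi\|_{7/4}\|\Phi\|_{11/4}\|\Phi\|_{\sigma-1}.
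\]
By interpolation between $H^1$ and $H^{\sigma+2}$, the right side is at most
\[
C(\|\Phi\|_1)\big(1+\|\Phi\|_{\sigma+2}\big)^{(\sigma+1/2)/(\sigma+1)} .
\]
The exponent is less than one. Therefore $\frac d{dt}\|\Phi\|_\sigma^2+c\|\Phi\|_{\sigma+2}^2\le C(\|\Phi\|_1)$ with a nondecreasing function $C(\cdot)$, and the lemma follows.
\end{proof}

\subsection{Main Result}
We take nonnegative initial data $F_A(0),F_B(0)$ such that
\begin{equation}\label{data}
\begin{gathered}
F_1(0)=\M+\e^2\chi f_0,\qquad F_2(0)=\e\phi_0\M+\e^2\chi g_0,\qquad P_dg_0=0,\\
\av{(f_0|\chi)}=0,\qquad\av{(f_0|v\chi)}=0,\qquad \|\phi_0\|_{s+1}+\tn{f_0}+\tn{g_0}\le R_0 .
\end{gathered}
\end{equation}
The number $\lambda$ in \eqref{cons} is then bounded in terms of $R_0$. Define
\[
f[\Phi]=\tfrac14\big(\Phi^2-\av{\Phi^2}\big)\chi+\big(\lambda+\tfrac13\av{\Phi^2}\big)\chi_4 .
\]

\begin{theorem}\label{main}
Let $s\ge4$, and let $R_0>0$ be arbitrary. There are $\e_0>0$ and $C$, depending only on $s$, $R_0$ and $U$, such that the following hold for $0<\e\le\e_0$ and all data satisfying \eqref{data}.

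{\rm(i)} The system \eqref{sum} has a unique global solution with $F_A,F_B\ge0$ and
\[
\chi^{-1}\big(F_i-\tfrac12\M\big)\in C([0,\infty);\mathcal X)\cap L^2_{\rm loc}([0,\infty);\mathcal X_\nu),\qquad i=A,B.
\]
In the notation \eqref{dec}, it satisfies
\[
\sup_{t\ge0}\big(\|\phi\|_s+\|\Lambda\phi\|_s+\tn f+\tn h\big)\le C .
\]

{\rm(ii)} Let $(\Phi,u)$ solve \eqref{H} with $\Phi(0)=\phi_0$, and put $t_0=0$. Then for all $t\ge t_0$,
\begin{equation}\label{conv}
\begin{aligned}
\|\phi(t)-\Phi(t)\|&+\Big\|\int_{t_0}^t\Big(\e^{-3}\!\int vF_1\,dv-u\Big)dt'\Big\|\\
&+\Big(\int_{t_0}^t\|f-f[\Phi]\|^2dt'\Big)^{1/2}\le C\e e^{C(t-t_0)} .
\end{aligned}
\end{equation}

{\rm(iii)} For every $t_0\ge0$, the estimate \eqref{conv} holds with the same $C$ for the solution of \eqref{H} with $\Phi(t_0)=W\phi(t_0)$.
\end{theorem}

\begin{remark}
In particular, $F_{A,B}=\frac12(1\pm\e\Phi)\M+O(\e^2e^{Ct})$ in $L^2(\M^{-1}dx\,dv)$. Part (iii) says that \eqref{H} describes the gas on every later time window as well, however late.
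\end{remark}

\begin{remark}
The data $\frac12(1\pm\e\phi_0)\M_\theta$, where $\M_\theta$ is the centered Maxwellian with temperature $\theta=1+\e^2\theta_0$, satisfy \eqref{data} for any $\phi_0\in H^{s+1}$, any $\theta_0\in\mathbb R$ and small $\e$. So $\lambda$ can be any real number. At $\Phi=0$ the mode $k$ of \eqref{H} grows when $\kappa|k|^2+\lambda<0$. The theorem thus covers the nonlinear stage of spinodal decomposition, with any finite number of unstable modes. Nothing is assumed on the form of $f_0$, and the initial velocity may be of order $\e^2$ rather than $\e^3$. For this reason the velocity is averaged in time in \eqref{conv}.
\end{remark}

\begin{remark}
The term $\av{\Phi^2}$ in \eqref{H} appears because the gas is isolated and its volume is fixed. The term $\frac14\av{\Phi^2}$ comes from the conservation of mass, and $\frac13\av{\Phi^2}$ from the heat released by segregation. The Reynolds number of the flow is of order $\e^2$, so the limit contains the Stokes equations. We do not derive the version of model H with inertia.
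\end{remark}

\subsection{The Proof of Main Result}
We begin with local existence. The size of the data must be allowed to be independent of $\e$.

\begin{lemma}\label{local}
There are $\delta_0,\tau_0>0$, independent of $\e\in(0,1]$, with the following property. Put $p_i=\chi^{-1}(F_i-\frac12\M)$ and $p=(p_A,p_B)$. If $F_i(0)\ge0$ and $\tn{p(0)}\le\delta_0$, then \eqref{sum} has a unique solution with $p\in C([0,\e^4\tau_0];\mathcal X)\cap L^2(0,\e^4\tau_0;\mathcal X_\nu)$, and $F_i\ge0$.
\end{lemma}

\begin{proof}
We use the iteration of \cite{Guo1},
\[
(\T+G_i^n\cdot\n_v)F_i^{n+1}+Q^-(F_i^{n+1},F_1^n)=Q^+(F_i^n,F_1^n),
\]
where $Q^\pm$ are the gain and loss terms, $G_A=-2\e\n W\rho_B$ and $G_B=-2\e\n W\rho_A$. It preserves nonnegativity. By Lemma \ref{mult}, $\|G_i^n\|_s\le C\tn{p^n}$ uniformly in $\e$. The integral parts of the linearized hard sphere operators are bounded on $H^s_v$. The bound \eqref{bil} holds for the gain and loss terms separately, and for the loss term only the product $\tn f_\nu\tn g$ is needed. As long as $\tn{p^n}$ is small, we therefore have
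\[
\e^4\frac d{dt}\tn{p^{n+1}}^2+c\tn{p^{n+1}}_\nu^2\le C\big(\tn{p^n}^2+\tn{p^{n+1}}^2\big)+C\tn{p^n}^2\tn{p^n}_\nu^2,
\]
with constants independent of $\e$. For small $\delta_0$ and $\tau_0$, the iterates stay small in $L^\infty_t\mathcal X$ and in $L^2(\e^{-4}dt;\mathcal X_\nu)$. The same estimate without derivatives, applied to differences, gives convergence and uniqueness. Continuity in time follows from the energy identity, as in \cite{Guo1}.
\end{proof}

From now on all constants may depend on $s$, $U$ and $R_0$. Define
\begin{align*}
\E&=\tn z^2+\tn g^2+\|\phi\|_s^2+\|\Lambda\phi\|_s^2,\\
\D&=\e^{-4}\big(\tn{z^\perp}_\nu^2+\tn g_\nu^2\big)+\e^{-2}\|\Lambda Pz\|_s^2+\|\Lambda^3\phi\|_s^2,\qquad X=1+\D^{1/2}.
\end{align*}
Since $g(0)=g_0-\e\psi(0)(f_0-P_df_0)$, we have $\E(0)\le C$. We make the a priori assumption
\begin{equation}\label{apr}
\E(t)\le R^2,\qquad \|\phi(t)\|_s+\|\Lambda^{1/2}\phi(t)\|_s\le M,\qquad 0\le t\le T,
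\end{equation}
where $1\le M\le R$ are large numbers. A constant $C_M$ depends on $M$ but not on $R$, and $C_R$ depends on $R$. Neither depends on $\e$ or $T$.

\begin{proposition}\label{P1}
If \eqref{apr} holds and $\e$ is small in terms of $R$, then
\[
\E(t)\le C_M,\qquad\int_{t_0}^tX^2dt'\le C_M(1+t-t_0),\qquad 0\le t_0\le t\le T .
\]
\end{proposition}

\begin{proposition}\label{P2}
Under the same hypotheses, let $\Phi$ be as in part {\rm(ii)} or {\rm(iii)} of Theorem \ref{main}. Then \eqref{conv} holds for $0\le t_0\le t\le T$ with $C=C_R$.
\end{proposition}

These propositions are proved in Appendices A and B. We now deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\sigma=s+\frac12$. Since $\phi-\psi=\e^2\Lambda^2\phi$, Lemma \ref{mult} and \eqref{apr} give
\begin{equation}\label{cmp}
\begin{gathered}
\|\psi\|_{s+1}\le C_R,\qquad \|\phi-\psi\|_s\le C_R\e,\\
\|\phi\|_s+\|\Lambda^{1/2}\phi\|_s\le C_0\|\psi\|_\sigma+C_R\e^{1/2},
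\end{gathered}
\end{equation}
with $C_0$ independent of $R$ and $M$. We choose the constants in the following order. Take $\varrho\ge\varrho_\sigma+1$, depending only on $s,U,R_0$, such that $\|\psi(0)\|_\sigma\le\varrho$, and put $T_*=T_\sigma(\varrho)$. Take $M\ge2C_0(C_\sigma(\varrho)+1)+2$, large enough that the second inequality in \eqref{apr} is strict at $t=0$. Take $R\ge M$ with $R^2\ge4\E(0)$ and $R^2\ge4C_M$, where $C_M$ is the constant of Proposition \ref{P1}. Finally take $\e_0$ small in terms of these.

By Lemma \ref{local}, the solution exists and satisfies \eqref{apr} for some $T>0$. Let $T$ be any such time. Suppose that $t_0\le T$ and $\|\psi(t_0)\|_\sigma\le\varrho$, and let $\Phi$ solve \eqref{H} with $\Phi(t_0)=\psi(t_0)$. Both $\psi$ and $\Phi$ are bounded by $C_R$ in $H^{s+1}$, by \eqref{cmp} and Lemma \ref{limit}. Proposition \ref{P2} and interpolation give
\[
\|\psi(t)-\Phi(t)\|_\sigma\le C_R\big(\e e^{C_RT_*}\big)^{1/(2s+2)}\le1,\qquad t_0\le t\le\min\{t_0+T_*,T\}.
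\]
Hence $\|\psi\|_\sigma\le C_\sigma(\varrho)+1$ on this interval. If $t_0+T_*\le T$, then also $\|\psi(t_0+T_*)\|_\sigma\le\varrho_\sigma+1\le\varrho$. By induction over $t_0=0,T_*,2T_*,\dots$, we have $\|\psi\|_\sigma\le C_\sigma(\varrho)+1$ on $[0,T]$.

By \eqref{cmp} and Proposition \ref{P1}, the assumption \eqref{apr} therefore holds with $M/2$ and $R/2$ in place of $M$ and $R$. Moreover $\tn p\le C_R\e\le\delta_0$ by \eqref{dec}, so Lemma \ref{local} continues the solution beyond $T$. It follows that the solution is global and that \eqref{apr} holds for all time. This proves (i). Parts (ii) and (iii) follow from Proposition \ref{P2}.
\end{proof}

\appendix
\section{A Priori Estimates}

We prove Proposition \ref{P1}. Assume \eqref{apr}, with $\e$ small in terms of $R$; in particular $\frac12\le\omega\le1$ and $\|\omega\|_s\le C$. We write $\Xi$ for any quantity of the form
\[
\Xi=C_MX^{4/5}+C_R\e X ,
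\]
where the constants may change from line to line. The aim is to bound every error by $X\Xi$, which can be absorbed by $\D$ up to a constant $C_M$. The energy identities at top order are justified by the usual mollification and velocity cutoff.

\subsection{Estimates of the source terms}
By \eqref{apr}, \eqref{theta} and Lemma \ref{mult},
\begin{gather}
\|\psi\|_s+\|r_*\|_s+|\theta_*|+\tn{f_*}_\nu\le C_M,\label{a1}\\
\tn{z^\perp}_\nu+\tn g_\nu\le C\e^2X,\qquad \tn z_\nu+\|\Lambda z\|_s\le C\e X,\qquad \tn z+\tn g\le2R.\label{a2}
\end{gather}
Interpolate between $\Lambda^{1/2}\phi$ and $\Lambda^3\phi$, and use $\|\psi^2\|_{s+1}\le C\|\psi\|_s\|\psi\|_{s+1}$. This gives
\begin{equation}\label{a3}
\|\psi\|_{s+1}+\|r_*\|_{s+1}\le\min\{C_R,C_MX^{1/5}\},\qquad \|\Lambda^2\phi\|_s\le\min\{C_R\e^{-1},C_MX^{3/5}\}.
\end{equation}
By \eqref{b}, we have $\e\|b\|_s\le C_R$ and $\|b\|_s\le C_MX^{3/5}+C_M\e X$. Consequently
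\begin{equation}\label{a4}
\begin{gathered}
\tn f+\tn h\le C_R,\qquad \tn f_\nu\le C_M+C\e X,\qquad\tn h_\nu\le C_R\e X,\\
\|(K,K')\|_*\le C_R,\qquad\|(K,K')\|_s\le C_RX .
\end{gathered}
\end{equation}
From \eqref{a3}, \eqref{prod} and \eqref{mass} we also obtain
\begin{equation}\label{a5}
\begin{gathered}
(1+\|\psi\|_{s+1})\|b\|_s+\|\Lambda(\psi r)\|_s\le\Xi,\qquad\|\Lambda(\psi m)\|_s\le C_R\e X,\\
\|J\|_s+\|\psi_t\|_*\le C_MX .
\end{gathered}
\end{equation}
Here and below, whenever a factor is multiplied by $\e X$, we use its bound $C_R$.

We separate the terms in $S_1$ and $S_2$ that contain a velocity derivative of a microscopic component:
\begin{gather*}
V_1=-\e^3K\cdot\n_vz^\perp-\e^2\n\psi\cdot\n_vg,\qquad V_2=\e^3K'\cdot\n_vg-\e^2\omega\n\psi\cdot\n_vz^\perp,\\
S_1=V_1+S_1'-\e^4\p_tf_*,\qquad S_2=V_2+S_2' .
\end{gather*}

\begin{lemma}\label{src}
For every polynomial $\pi(v)$ and all $|\alpha|+|\beta|\le s$,
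\begin{gather}
\|PS_1\|_*\le\e^3\Xi,\qquad\|(S_2|\chi)\|_s\|b\|_s\le\e^3X\Xi,\label{s1}\\
\tn{S_1'}_{1/\nu}+\tn{S_2'}_{1/\nu}+\|(V_1|\pi\chi)\|_s+\|(V_2|\pi\chi)\|_s\le\e^2\Xi,\label{s2}\\
\big|(\p^\alpha_\beta V_1,\p^\alpha_\beta z^\perp)+(\p^\alpha_\beta V_2,\omega^{-1}\p^\alpha_\beta g)\big|\le C_R\e^6X^2 .\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{zeq} and \eqref{theta}, $PS_1$ has mean zero. So we may drop the terms in \eqref{mom} that are constant in $x$. Note that $\|K\|_*+\|r\|_s\le C_M+C\|a\|_s$ and $\|a\|_s\le C\min\{R,\e X\}$. Thus
\begin{gather*}
\e\|\p_tr_*\|_*\le C\e\|\psi\|_s\|\psi_t\|_*\le C_M\e X,\qquad \|rK\|_*\le C_M+C_R\e X,\\
\|b\n\psi\|_s\le\Xi,\qquad\|K\cdot m\|_*+\e^{-1}\|\n\psi\cdot j\|_s\le C_R\e X .
\end{gather*}
This proves the first inequality in \eqref{s1}. For the second, \eqref{mom} gives
\[
\|(S_2|\chi)\|_s\le C_R\e^4X+C\e^3X\|\psi\|_{s+1},
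\]
and we use \eqref{a5}.

Next, $\tn{vf}_{1/\nu}+\tn{Yf-\n_vz^\perp}_{1/\nu}\le C\tn f_\nu$ and $\tn{Yh-\n_vg}_{1/\nu}\le C\tn h_\nu$. With \eqref{bil}, this gives
\begin{align*}
\e^{-2}\tn{S_1'}_{1/\nu}&\le C\big(\e\|K\|_s\tn f_\nu+\|\psi\|_{s+1}\tn h_\nu+\tn f\,\tn f_\nu\big),\\
\e^{-2}\tn{S_2'}_{1/\nu}&\le C\e^3\|\psi_t\|_s\tn f+C_M\|\psi\|_{s+1}(1+\tn f_\nu)\\
&\quad+C\big(\e\|K'\|_s\tn h_\nu+\tn h\,\tn f_\nu+\tn h_\nu\tn f\big).
\end{align*}
By \eqref{a1}--\eqref{a5}, we have $\tn f\,\tn f_\nu\le C_M+C_R\e X$ and $\|\psi\|_{s+1}(1+\tn f_\nu)\le C_MX^{1/5}+C_R\e X$. All the other terms are at most $C_R\e X$. The coefficients of $V_1$ and $V_2$ have $H^s$ norm at most $C_R\e^2$. Integration by parts in $v$ therefore gives $\|(V_i|\pi\chi)\|_s\le C_R\e^4X$. This proves \eqref{s2}.

For \eqref{s3}, put $Z=\p^\alpha_\beta z^\perp$ and $G=\p^\alpha_\beta g$. The terms in which no derivative falls on a coefficient add up to
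\[
\iint\n_v\cdot\Big(-\tfrac12\e^3KZ^2+\tfrac12\e^3\omega^{-1}K'G^2-\e^2\n\psi\,ZG\Big)dv\,dx=0 .
\]
This cancellation is the reason for the weight $\omega^{-1}$. In the other terms, at most $s$ derivatives fall on $z^\perp$ or $g$. If the coefficient carries at most $s-2$ derivatives, we put it in $L^\infty_x$. Otherwise $z^\perp$ or $g$ carries at most two derivatives, and we put that factor in $L^\infty_xL^2_v$. These terms are bounded by $C_R\e^2(\tn{z^\perp}+\tn g)^2\le C_R\e^6X^2$.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}
For $0\le\ell\le s$ put
\[
\D_\ell=\e^{-4}\sum_{|\beta|=\ell,\ |\alpha|\le s-\ell}\big(\|\nu^{1/2}\p^\alpha_\beta z^\perp\|^2+\|\nu^{1/2}\p^\alpha_\beta g\|^2\big),\qquad
\D_{\rm mac}=\e^{-2}\|\Lambda Pz\|_s^2+\|\Lambda^3\phi\|_s^2,
\]
so that $\D=\D_{\rm mac}+\sum_\ell\D_\ell$. Constants written $c$ or $C$ depend on neither $M$ nor $R$.

\step{Step 1. Estimate of the spatial derivatives.}
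For $|\alpha|\le s$, apply $\p^\alpha$ to \eqref{zeq} and take the inner product with $\p^\alpha\tilde z$, where $\tilde z=z+\chi Wa$. The first order terms on the left of \eqref{zeq} combine to $\e v\cdot\n\tilde z$ and drop out. By \eqref{prod}, \eqref{a2} and Lemma \ref{src},
\[
|(PS_1,P\tilde z)_s|+|(S_1',z^\perp)_s|\le\e^4X\Xi .
\]
The only other contribution of $S_1$ is $(V_1,z^\perp)_s$.

Next apply $\p^\alpha$ to \eqref{heq} and take the inner product with $\omega^{-1}\p^\alpha h$. Since $h=\e b\chi+g$, Lemma \ref{src} bounds the contribution of $S_2$ by $\e^4X\Xi$, apart from the term $(\p^\alpha V_2,\omega^{-1}\p^\alpha g)$. This term and the one containing $V_1$ are bounded together by \eqref{s3}. The weight produces the errors
\[
\iint|\T\omega^{-1}|\,|\p^\alpha h|^2dv\,dx+\e^4\int|\omega^{-1}-1|\,|\p^\alpha\psi_t|\,|\p^\alpha b|\,dx .
\]
By \eqref{a4} and \eqref{a5}, they are at most
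\[
C_R\big(\e^6X\tn h^2+\e^3\tn h_\nu^2+\e^6\|\psi_t\|_s\|b\|_s\big)\le C_R\e^5X^2 .
\]
There remains $\e^4(\psi_t,b)_s$. By \eqref{b} and \eqref{mass},
\[
(\psi_t,b)_s=\frac12\frac d{dt}(W\phi,\Lambda^2\phi)_s-(J,\n W(\psi r))_s,
\]
and the last term is bounded by $X\Xi$, in view of \eqref{a5}. We add the two estimates, divide by $\e^4$ and use \eqref{gap}. The result is
\begin{equation}\label{e0}
\frac d{dt}\HH_0+c\D_0\le X\Xi,
\end{equation}
where
\[
\HH_0=\|z\|_s^2+(Wa,a)_s+\sum_{|\alpha|\le s}\|\omega^{-1/2}\p^\alpha h\|^2+(W\phi,\Lambda^2\phi)_s .
\]
Now $\|h\|_s^2=\|g\|_s^2+\e^2\|\Lambda^2\phi-\psi r\|_s^2$ and $\e^2\Lambda^4+W\Lambda^2=\Lambda^2$. Hence
\begin{equation}\label{H0}
\big|\HH_0-\big(\|z\|_s^2+(Wa,a)_s+\|g\|_s^2+\|\Lambda\phi\|_s^2\big)\big|\le C_R\e .
\end{equation}
By Lemma \ref{mult}, $\|z\|_s^2+(Wa,a)_s$ is comparable to $\|z\|_s^2$.

\step{Step 2. Dissipation of the fluid part of the sum.}
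Put $\Pi=(z|\mathsf A)$ and $q=(z|\mathsf B)$. Let $\varsigma$ stand for the moments of $S_1$ against $\chi,v\chi,\chi_4,\mathsf A,\mathsf B$. By Lemma \ref{src}, $\|\varsigma\|_s\le\e^2\Xi$. Take the Fourier coefficient of \eqref{zeq} at $k\ne0$, keep the same letters for the coefficients, put $\xi=\e k$, and denote $\e^4\p_t$ by a dot. Then
\begin{align*}
&\dot a+i\xi\cdot m=\varsigma,\qquad \tfrac32\dot\vartheta+i\xi\cdot(m+q)=\varsigma,\\
&\dot m+i\xi\big((1+\hat w(\xi))a+\vartheta\big)+i\Pi\xi=\varsigma,\\
&\dot\Pi+i\big(\xi\otimes m+m\otimes\xi-\tfrac23(\xi\cdot m)I\big)=\varsigma+O\big((1+|\xi|)|z^\perp|_\nu\big),\\
&\dot q+\tfrac52i\xi\vartheta=\varsigma+O\big((1+|\xi|)|z^\perp|_\nu\big).
\end{align*}
Define
\[
I_k=\frac1{1+|\xi|^2}\operatorname{Re}\Big(q\cdot\overline{i\xi\vartheta}+\Pi:\overline{i\xi\otimes m}+\gamma\,m\cdot\overline{i\xi a}\Big).
\]
Differentiating the three products, we find that $(1+|\xi|^2)\dot I_k$ is at most
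\begin{align*}
&-|\xi|^2\Big(\tfrac52|\vartheta|^2+|m|^2+\gamma(1+\hat w)|a|^2\Big)+\gamma|\xi|^2\big(|m|^2+|a||\vartheta|\big)\\
&\quad+C|\xi|(1+|\xi|)|z^\perp|_\nu|Pz|+C|\xi|^2|z^\perp|^2+C|\xi||\varsigma||z| .
\end{align*}
Fix $\gamma>0$ small. Since $1+\hat w\ge c$, Young's inequality gives
\[
\dot I_k+\frac{c|\xi|^2}{1+|\xi|^2}|Pz|^2\le C|z^\perp|_\nu^2+\frac{C|\xi|}{1+|\xi|}|\varsigma||z| .
\]
Multiply by $\e^{-4}\sum_{|\alpha|\le s}k^{2\alpha}$ and sum over $k$. The last term contributes at most $C\e^{-3}\|\varsigma\|_s\|\Lambda z\|_s\le X\Xi$. We obtain a functional $\mathcal I_1$ such that
\begin{equation}\label{e1}
\frac d{dt}\mathcal I_1+c\e^{-2}\|\Lambda Pz\|_s^2\le C\D_0+X\Xi,\qquad|\mathcal I_1|\le C\|z\|_s^2 .
\end{equation}

\step{Step 3. Dissipation of the concentration.}
The moment of \eqref{heq} against $v\chi$ is
\begin{equation}\label{jeq}
\e^2j_t+\n\Lambda^2\phi=\n(\psi r)-\e^{-1}\dv(g|v\otimes v\chi)-\e^{-2}(Ng|v\chi)+\e^{-2}(S_2|v\chi).
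\end{equation}
Let $\mathcal G=\n(1-\e^2\Delta)^{-1}\Lambda^2$ and $\mathcal I_2=\e^2(j,\mathcal G\phi)_s$. In terms of symbols, $|\mathcal G|$ is comparable to $\Lambda^3/(1+\e|k|)$, and $|k||\mathcal G|$ is comparable to $\Lambda^4$. Take the inner product of \eqref{jeq} with $\mathcal G\phi$ in $H^s$. On the left, $(\n\Lambda^2\phi,\mathcal G\phi)_s\ge c\|\Lambda^3\phi\|_s^2$. By \eqref{a5} and \eqref{s2}, the right side contributes at most $(\Xi+C\D_0^{1/2})\|\Lambda^3\phi\|_s$. Finally, \eqref{mass} and \eqref{a5} give
\[
\e^2|(j,\mathcal G\phi_t)_s|\le C\e^2\|j\|_s\|\Lambda^4J\|_s\le C\e^{-4}\|j\|_s^2+C\e^{-2}\|j\|_s\|\Lambda(\psi m)\|_s\le C\D_0+C_R\e X^2 .
\]
Therefore
\begin{equation}\label{e2}
\frac d{dt}\mathcal I_2+c\|\Lambda^3\phi\|_s^2\le C\D_0+X\Xi,\qquad|\mathcal I_2|\le C\|g\|_s\|\Lambda\phi\|_s .
\end{equation}

\step{Step 4. Estimate of the velocity derivatives.}
Applying $I-P$ to \eqref{zeq} and $I-P_d$ to \eqref{heq}, we get
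\[
\T z^\perp+Lz^\perp=V_1+\tilde S_1,\qquad \T g+Ng=V_2+\tilde S_2,
\]
where
\begin{align*}
\tilde S_1&=(I-P)S_1'-PV_1+\e P(v\cdot\n z^\perp)-\e(I-P)(v\cdot\n Pz),\\
\tilde S_2&=(I-P_d)S_2'-P_dV_2+\e\chi\dv j-\e^2v\chi\cdot\n b .
\end{align*}
Let $|\beta|=\ell\ge1$ and $|\alpha|\le s-\ell$. Since $|\alpha|\le s-1$, \eqref{s2} and \eqref{a5} give
\[
\e^{-2}\|\nu^{-1/2}\p^\alpha_\beta\tilde S_i\|\le\Xi+C\e^{-1}(\|z\|_s+\|g\|_s)+C\|b\|_s\le\Xi+C(\D_0+\D_{\rm mac})^{1/2}.
\]
Apply $\p^\alpha_\beta$ to the two equations, and take the inner products with $\p^\alpha_\beta z^\perp$ and $\omega^{-1}\p^\alpha_\beta g$. We use \eqref{gapv} for the collision terms and \eqref{s3} for $V_1,V_2$. The commutator $[\p_\beta,\e v\cdot\n]$ trades one derivative in $v$ for one in $x$. After division by $\e^4$ it contributes at most $C(\D_{\ell-1}\D_\ell)^{1/2}$. The weight is treated as in Step 1. Thus
\begin{equation}\label{e3}
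\frac d{dt}\HH_\ell+c\D_\ell\le C\D_{\rm mac}+C\sum_{\ell'<\ell}\D_{\ell'}+X\Xi,
\end{equation}
where $\HH_\ell=\sum_{|\beta|=\ell,\,|\alpha|\le s-\ell}\big(\|\p^\alpha_\beta z^\perp\|^2+\|\omega^{-1/2}\p^\alpha_\beta g\|^2\big)$.

\step{Step 5. Conclusion.}
Choose $1\gg\gamma_0\gg\gamma_1\gg\dots\gg\gamma_s>0$, independent of $M$, $R$ and $\e$, and put
\[
\HH=\HH_0+\gamma_0(\mathcal I_1+\mathcal I_2)+\sum_{\ell=1}^s\gamma_\ell\HH_\ell .
\]
By \eqref{H0}, we have $c\E-C_M\le\HH\le C\E+1$. By \eqref{e0}, \eqref{e1}, \eqref{e2} and \eqref{e3},
\[
\frac d{dt}\HH+c\D\le C_MX^{9/5}+C_R\e X^2 .
\]
For $\e$ small in terms of $R$, Young's inequality bounds the right side by $\frac c2\D+C_M$. Since $\E\le C\D+C_M$, it follows that
\[
\frac d{dt}\HH+c'\HH+c'\D\le C_M .
\]
As $\E(0)\le C$, Gronwall's inequality gives $\E(t)\le C_M$. Integration in time gives the bound on $\int X^2$. This proves Proposition \ref{P1}.\qed

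\section{Derivation of the Limit System}

We prove Proposition \ref{P2}. In this appendix $O(\e^nX)$ denotes a function whose $L^2_x$ norm is at most $C_R\e^nX$. We have $(1+W)^{-1}=\frac12+\frac12\e^2\Lambda^2(1+W)^{-1}$. Together with \eqref{cmp}, \eqref{theta}, \eqref{a2}, \eqref{a3} and Lemma \ref{mult}, this gives
\begin{equation}\label{app}
\begin{gathered}
\|\psi-\phi\|_s+\big\|r_*-\tfrac14(\phi^2-\av{\phi^2})\big\|_s+\big|\theta_*-\lambda-\tfrac13\av{\phi^2}\big|\le C_R\e,\\
\big\|b+\kappa\Delta\phi+\tfrac14(\phi^2-\av{\phi^2})\phi\big\|_1\le C_R\e X .
\end{gathered}
\end{equation}
We also use that $K$, $K'$ and $\n\psi$ are bounded by $C_R$ in $L^\infty_x$, and that
\[
\|\nu^{-1/2}Yy\|+\|\nu^{-1/2}vy\|\le C\tn y_\nu\qquad\text{for } y=f,z,h .
\]

\step{Step 1. The diffusive flux.}
Take the $L^2_v$ inner product of \eqref{heq} with $\zeta$. Since $(Nh|\zeta)=j$ and $(\chi|\zeta)=0$,
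\[
j=-\e^4\p_t(g|\zeta)-\e^2D\n b-\e(v\cdot\n g|\zeta)+(S_2|\zeta).
\]
The third term on the right is $O(\e^3X)$. In $S_2$ we write $f=f_*+z$ and note that $(v+Y)f_*=\theta_*v\chi$. The terms containing $\psi_t$, $z$, $h$ or $\omega-1$ contribute $O(\e^3X)$, by \eqref{a2}, \eqref{a4}, \eqref{a5} and \eqref{bil}. Hence
\[
(S_2|\zeta)=-\e^2D(\psi^2+\theta_*)\n\psi+O(\e^3X).
\]
By \eqref{app}, $\|b+\frac13\psi^3+\theta_*\psi-\mu[\phi]\|_1\le C_R\e X$. The coefficients of $\mu$ arise here as $\frac13-\frac14=\frac1{12}$ and $\frac13+\frac14=\frac7{12}$. We conclude that
\begin{equation}\label{fick}
\e^{-2}j=-D\n\mu[\phi]-\e^2\p_t(g|\zeta)+O(\e X).
\end{equation}

\step{Step 2. The velocity.}
Take the $L^2_v$ inner product of \eqref{zeq} with $\hat{\mathsf A}$. We have $(I-P)(v\cdot\n Pz)=\mathsf A:\n m+\mathsf B\cdot\n\vartheta$. By isotropy,
\[
\Pi=-\e^4\p_t(z|\hat{\mathsf A})-\e\eta\big(\n m+\n m^T-\tfrac23(\dv m)I\big)-\e(v\cdot\n z^\perp|\hat{\mathsf A})+(S_1|\hat{\mathsf A}).
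\]
The functions $\p_tf_*$ and $\Gamma(f_*,f_*)$ are radial in $v$, so they are orthogonal to $\hat{\mathsf A}$. Also $\tn{\Gamma(f,f)-\Gamma(f_*,f_*)}_{1/\nu}\le C_R\e X$ by \eqref{bil}. With \eqref{a2} and \eqref{a4}, this shows that the last two terms are $O(\e^3X)$.

The momentum equation in \eqref{zeq} is
\[
\e^4m_t+\e\n\big((1+W)a+\vartheta\big)+\e\dv\Pi=\e^3(rK+b\n\psi).
\]
Here $rK=r_*\n r_*+O(\e X)$. By \eqref{app}, $b\n\psi$ equals $-\kappa\Delta\phi\n\phi$ plus a gradient plus $O(\e X)$. Hence $\mathbb P(rK+b\n\psi)=-\eta\Delta u[\phi]+O(\e X)$. We insert the formula for $\Pi$, apply $\mathbb P$ and divide by $\e^3$:
\[
\e\p_t\mathbb P\big(m-\e\dv(z|\hat{\mathsf A})\big)-\eta\Delta\big(\e^{-1}\mathbb Pm-u[\phi]\big)=O(\e X)+\mathbb P\dv O(\e X).
\]
By \eqref{mass} and $\av m=0$, we have $(I-\mathbb P)m=-\e^3\p_t\n\Delta^{-1}r$. Therefore
\begin{equation}\label{stokes}
\e^{-1}m=u[\phi]+\e\p_tZ_1+O(\e X),
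\end{equation}
where
\[
Z_1=\eta^{-1}\Delta^{-1}\mathbb P\big(m-\e\dv(z|\hat{\mathsf A})\big)-\e\n\Delta^{-1}r,\qquad\|Z_1\|_s\le C_R .
\]

\step{Step 3. Comparison with the limit system.}
Put $Z_2=\psi Z_1-\e(g|\zeta)$, so that $\|Z_2\|_s\le C_R$. By \eqref{a5}, $\e\psi_tZ_1=O(\e X)$. Thus \eqref{fick} and \eqref{stokes} give
\[
J=\phi u[\phi]-D\n\mu[\phi]+\e\p_tZ_2+O(\e X).
\]
By \eqref{mass}, the function $d=\phi+\e\dv Z_2-\Phi$ satisfies
\[
d_t+D\kappa\Delta^2d=\mathcal N(\phi)-\mathcal N(\Phi)+\e D\kappa\Delta^2\dv Z_2+\dv O(\e X),\qquad\|d(t_0)\|\le C_R\e .
\]
Both $\phi$ and $\Phi$ are bounded by $C_R$ in $H^4$, by \eqref{apr} and Lemma \ref{limit}. Consequently
\begin{equation}\label{lip}
\|u[\phi]-u[\Phi]\|_1+\|\mathcal N(\phi)-\mathcal N(\Phi)\|_{-2}\le C_R\|\phi-\Phi\|_1\le C_R(\|d\|_1+\e).
\end{equation}
The right side of the equation for $d$ therefore has $H^{-2}$ norm at most $C_R(\|d\|_1+\e X)$. We take the inner product with $d$ and use $\|d\|_1^2\le C\|d\|\,\|d\|_2$. This yields
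\[
\frac d{dt}\|d\|^2+c\|d\|_2^2\le C_R\|d\|^2+C_R\e^2X^2 .
\]
By Proposition \ref{P1} and Gronwall's inequality,
\[
\|d(t)\|^2+\int_{t_0}^t\|d\|_2^2\,dt'\le C_R\e^2e^{C_R(t-t_0)} .
\]
This bounds the first term in \eqref{conv}. Since $\e^{-3}\int vF_1dv=\e^{-1}m$, the second term is bounded by integrating \eqref{stokes} in time and using \eqref{lip}. For the third, \eqref{a2} and \eqref{app} give $\|f-f[\Phi]\|\le C_R(\e X+\|\phi-\Phi\|)$. This proves Proposition \ref{P2}.\qed

\end{document}
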